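\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Nontangential limits of K\"ahler polarizations]{Spectral convergence in geometric quantization --- the case of nontangential limits of polarizations}
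\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a closed prequantized symplectic manifold with a non-singular Lagrangian fibration. We prove that the $\delb$-Laplacians converge to harmonic oscillators at the Bohr-Sommerfeld fibers whenever the K\"ahler polarizations approach the real one in $C^2$ and nontangentially. The error in each eigenvalue is at most linear in the $C^2$-distance. This removes the semiflatness assumption, and with it the Ricci lower bound, from a theorem of Hattori and Yamashita. Examples show that the topology, the approach region and the rate are sharp. The quantum Hilbert spaces converge at every level as soon as the fibers collapse. For non-integrable families with a positive first order term we determine the limit, which can differ from the standard one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the behavior of K\"ahler quantization when the complex structure degenerates to a Lagrangian fibration.

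Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2n$, and let $(L,\nabla,h)$ be a prequantum line bundle, so that $F^\nabla=-\ii\omega$. We fix an integer $k\ge1$ and a non-singular Lagrangian fibration $\mu\colon X\to B$ with connected fibers. An $\omega$-compatible complex structure $J$ gives the metric $g_J=\omega(\cdot,J\cdot)$ and the quantum Hilbert space $H^0(X_J,L^k)$, which is the kernel of the $\delb$-Laplacian $\Delta^k_{\delb_J}$. The fibration gives another quantum Hilbert space. It has one basis vector for each point of the finite set $B_k$ of Bohr-Sommerfeld points, that is, of those $b\in B$ for which $L^k|_{\mu^{-1}(b)}$ has a nonzero parallel section.

One expects the first space to converge to the second when the polarization $\mathcal{P}_J=T^{0,1}_JX$ tends to $\mathcal{P}_\mu=\ker d\mu\otimes\C$. This was shown for flat abelian varieties by Baier, Mour\~ao and Nunes \cite{BMN}, and for adiabatic families invariant along the fibers by Yoshida \cite{Yos}; see \cite{BFMN} for toric varieties. Building on \cite{Hat}, Hattori and Yamashita \cite{HY} found the limit of the whole spectrum. Their method was later applied to particular families on toric manifolds \cite{HYtoric} and on $K3$ surfaces \cite{HatK3}.

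To recall their theorem, take action-angle coordinates $(x,\theta)$. Then $T^{0,1}_JX$ is spanned by the vectors $\del_{\theta^i}+\bar A_{ij}\del_{x_j}$, where $A(x,\theta)$ is symmetric and $\im A>0$. The real polarization corresponds to $A=0$. The families $\{J_s\}_{s>0}$ in \cite{HY} satisfy the following condition.
\begin{itemize}
\item[$\spadesuit$] $A_s$ is smooth in $(s,x,\theta)$ up to $s=0$, and $A_s=sA^0+O(s^2)$ with $\im A^0>0$.
\end{itemize}
Such a family is {\it asymptotically semiflat} if $\im A^0$ does not depend on $\theta$. For integrable families with $\spadesuit$, this holds exactly when the Ricci curvatures are uniformly bounded below \cite[Proposition 7.6]{Hat}. Put
\[
H^k:=L^2(\R^n,e^{-k|y|^2}dy)\otimes\C,\qquad
\Delta^k_{\R^n}:=\sum_{i=1}^n\bigl(-\del_{y_i}^2+2ky_i\del_{y_i}\bigr).
\]
By \cite[Theorem 1.1]{HY}, asymptotically semiflat families of complex structures satisfy
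\begin{equation}\label{eq:main}
\bigl(L^2(X,L^k),\Delta^k_{\delb_{J_s}}\bigr)\xrightarrow{s\to0}
\bigoplus_{b\in B_k}\Bigl(H^k,\frac12\Delta^k_{\R^n}\Bigr)
\end{equation}
compactly in the sense of Kuwae and Shioya \cite{KS}.

We ask for which ways of approaching $\mathcal P_\mu$ the convergence \eqref{eq:main} holds. The answer resembles the theorems of Fatou and Littlewood on boundary values. Fix a finite atlas of action-angle charts, and write $\lambda_{\min}$ for the least eigenvalue.

\begin{dfn}
Put $\eps(J):=\|A\|_{C^2}$. We call $J$ {\it $K$-nontangential} if $|A|\le K\lambda_{\min}(\im A)$ at every point, where $|A|$ is the operator norm. A family $\{J_s\}_{s>0}$ {\it converges nontangentially} to $\mathcal P_\mu$ if all $J_s$ are $K$-nontangential for one $K$, and $\eps(J_s)\to0$ as $s\to0$.
\end{dfn}

The inequality says that the distance from $A$ to $0$ is comparable to its distance from the boundary of the Siegel upper half space. Every family with $\spadesuit$ converges nontangentially. In general we assume neither continuity in $s$ nor any relation between the sizes of $A_s$ at different points, even in one fiber.

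Let $\lambda^j(J)$ be the $j$-th eigenvalue of $\Delta^k_{\delb_J}$, and $\lambda^j_\infty$ that of the right hand side of \eqref{eq:main}, counted with multiplicity from $j=1$. Thus $(\lambda^j_\infty)_j$ lists the numbers $kN$, $N\in\Z_{\ge0}$, each $\#B_k\binom{N+n-1}{n-1}$ times. Our main result is as follows.

\begin{thm}\label{thm:main}
The compact convergence \eqref{eq:main} holds for every family of $\omega$-compatible complex structures which converges nontangentially to $\mathcal P_\mu$. Moreover, for all $K$ and $j$ there are $\eps_0,C>0$ such that
\[
|\lambda^j(J)-\lambda^j_\infty|\le C\,\eps(J)
\]
for every $K$-nontangential $\omega$-compatible complex structure $J$ with $\eps(J)\le\eps_0$.
\end{thm}

In particular $\spadesuit$ alone implies \eqref{eq:main}, with error $O(s)$ in the eigenvalues. One might hope that convergence of the polarizations is enough by itself. The next theorem shows that it is not, and that the two hypotheses and the rate in Theorem \ref{thm:main} are sharp.

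\begin{thm}\label{thm:sharp}
Let $X=(T^2)^n$ with its standard fibration and prequantum bundle, and put $j=\#B_k+1$, so that $\lambda^j_\infty=k$. Each of the following conditions is met by a family of compatible complex structures with $\limsup_{s\to0}\lambda^j(J_s)<k$.
\begin{enumerate}
\item The $J_s$ are $K$-nontangential for one $K$, $\eps(J_s)$ is bounded, and $A_s\to0$ in $C^{1,\alpha}$ for all $\alpha<1$.
\item $\eps(J_s)\to0$ and $|A_s|\le K(|A_s|)\lambda_{\min}(\im A_s)$, where $K(t)$ is any prescribed function with $K(t)\to\infty$ as $t\to0$.
\item $A_s$ is smooth in $(s,x,\theta)$ up to $s=0$, and vanishes at $s=0$.
\end{enumerate}
There is also an asymptotically semiflat family of complex structures with $\lambda^j(J_s)\le k-\pi^2k^2s+O(s^2)$.
\end{thm}

Convergence of the quantum Hilbert spaces is proved in \cite[Section 6]{HY} for asymptotically semiflat families of complex structures and large $k$. We obtain it for all nontangential families and all $k\ge1$ (Corollary \ref{cor:proj}). In fact the holomorphic sections concentrate under a much weaker assumption, which involves no derivatives of $J$ and no approach region. Fix Riemannian metrics on $X$ and $B$. Let $\kappa(J)$ be the maximum of $g_J(v,v)$ over the vectors $v$ tangent to the fibers which have length one in the fixed metric.

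\begin{thm}\label{thm:hilb}
There are $c,C>0$ with the following property. If $J$ is any $\omega$-compatible complex structure with $\kappa=\kappa(J)\le c$, then $H^0(X_J,L^k)$ has an orthonormal basis $\{\vartheta_b\}_{b\in B_k}$ such that
\[
\int_X e^{c\,\mathrm{dist}(\mu(\cdot),b)^2/\kappa}|\vartheta_b|^2\le C,\qquad
\int_X|\nabla^{\mathrm{fib}}\vartheta_b|^2\le C\kappa .
\]
Here we use the Liouville measure, and $\nabla^{\mathrm{fib}}$ is the covariant derivative along the fibers, measured in the fixed metric.
\end{thm}

Finally we drop integrability and consider the operator $\Delta^{\sharp k}_J=\nabla^*\nabla-kn$ on $L^k$ used in almost K\"ahler quantization \cite{BU}. In \cite[Section 4]{HY} it is shown to converge to $\bigoplus_b\Delta^k_{\R^n}$ if both asymptotic semiflatness and a Ricci lower bound are assumed. Without them there is still a limit. It is given by harmonic oscillators $\LL_b$ on $L^2(\R^n)$, built from $A^0|_{\mu^{-1}(b)}$ in Subsection \ref{sub:limit}.

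\begin{thm}\label{thm:almost}
Every family of $\omega$-compatible almost complex structures with $\spadesuit$ satisfies
\[
\bigl(L^2(X,L^k),\Delta^{\sharp k}_{J_s}\bigr)\xrightarrow{s\to0}\bigoplus_{b\in B_k}\bigl(L^2(\R^n),\LL_b\bigr)
\]
compactly. If
\begin{equation}\label{eq:hess}
\del_{\theta^i}A^0_{jl}=\del_{\theta^j}A^0_{il}\quad\text{on }\mu^{-1}(b)\text{ for all }i,j,l,
\end{equation}
then $\LL_b$ is unitarily equivalent to $\Delta^k_{\R^n}$. Otherwise its least eigenvalue is positive. Hence the number of eigenvalues tending to $0$ is the number of $b\in B_k$ satisfying \eqref{eq:hess}.
\end{thm}

We do not treat singular fibers. We also leave open whether, for $n\ge2$, nontangentiality in Theorem \ref{thm:main} can be replaced by the matrix inequalities $\pm\re A\le K\im A$. These allow the eigenvalues of $\im A$ to decay at different rates, a possibility which Theorem \ref{thm:sharp} does not exclude.

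Let us describe the proofs. Since there is no Ricci bound, we work with quadratic forms instead of Gromov-Hausdorff limits. Sections of bounded energy localize at $B_k$ by a fiberwise estimate, as in \cite{HY} and \cite{FFY}. After rescaling near $b\in B_k$, the coefficients oscillate along the small fibers, and we use the method of correctors from homogenization theory \cite{BLP}. Under $\spadesuit$ the problem is uniformly elliptic, and the classical correctors give Theorem \ref{thm:almost}. In Theorem \ref{thm:main} uniform ellipticity fails, and integrability takes its place in two ways. It yields a weighted Poincar\'e inequality on the fibers, and it provides holomorphic coordinates which serve as correctors. A parity argument then improves the error from $\sqrt{\eps(J)}$ to $\eps(J)$. For Theorem \ref{thm:hilb} we unfold the base, as in \cite{Yos}, and apply an Agmon estimate \cite{Agm} to nowhere vanishing holomorphic sections. The winding numbers of such a section determine the one fiber on which it can concentrate.

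Section \ref{sec:set} contains the settings, and Section \ref{sec:spec} two abstract lemmas. Theorems \ref{thm:main} and \ref{thm:almost} are proved in Section \ref{sec:cpt}, Theorem \ref{thm:hilb} in Section \ref{sec:hilb}, and Theorem \ref{thm:sharp} in Section \ref{sec:ex}.

\section{Settings}\label{sec:set}

For complex vectors we write $U\cdot V=\sum_iU_iV_i$, and $S[U]=\bar U\cdot SU$ for a real symmetric matrix $S$. The letters $c,C$ denote positive constants independent of $J$ and $s$. They may depend on $X,\omega,L,\mu,k,K$, on the eigenvalue of the limit under consideration and, in the proof of Theorem \ref{thm:almost}, on the family.

\subsection{Local descriptions}

We recall some formulas from \cite[Section 2]{HY}. Over small open sets of $B$ there are action-angle coordinates $(x,\theta)$, with $\theta\in T^n=(\R/2\pi\Z)^n$, and unitary trivializations of $L^k$ in which
\begin{equation}\label{eq:gauge}
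\omega=\sum_i dx_i\wedge d\theta^i,\qquad \nabla=d-\ii k\,x\cdot d\theta .
\end{equation}
The set $B_k$ is given by $kx\in\Z^n$. A change of gauge translates $x$ by any element of $k^{-1}\Z^n$. So we can include in our atlas disjoint charts $O_b=\{|x|<r_0\}$ centered at the points $b\in B_k$, with $kr_0\le1/2$. Every chart is taken relatively compact in a larger one.

We normalize the Liouville measure $dx\,d\theta$ so that $T^n$ has volume one. For a function $g$ in a chart, put
\[
\av{g}:=\int_{T^n}g\,d\theta,\qquad g^\perp:=g-\av g .
\]

Let $J$ be a compatible almost complex structure, and write $A=P+\ii Q$. It is integrable if and only if
\begin{equation}\label{eq:int}
\del_{\theta^i}A_{jl}-\del_{\theta^j}A_{il}+\sum_m\bigl(A_{im}\del_{x_m}A_{jl}-A_{jm}\del_{x_m}A_{il}\bigr)=0 .
\end{equation}
The metric induced on the fibers is $\Theta:=Q+PQ^{-1}P$. A complex covector $\alpha=U\cdot d\theta+V\cdot dx$ has $g_J$-norms
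\begin{equation}\label{eq:norm}
\begin{aligned}
2|\alpha^{0,1}|^2&=Q^{-1}[U+\bar AV],\\
|\alpha|^2&=Q^{-1}[U+PV]+Q[V]=2|\alpha^{0,1}|^2+2\im(U\cdot\bar V).
\end{aligned}
\end{equation}
For a section $f$ of $L^k$ put $\E(f):=\|(\nabla f)^{0,1}\|^2$ and $\|f\|_1^2:=\|f\|^2+\E(f)$. The last term of \eqref{eq:norm} does not involve $J$, and Stokes' theorem gives the well-known identity
\begin{equation}\label{eq:BK}
\|\nabla f\|^2=2\E(f)+kn\|f\|^2 .
\end{equation}
So $2\E$ is the form of $\Delta^{\sharp k}_J$, and $\E$ is the form of $\Delta^k_{\delb_J}$ if $J$ is integrable.

Put $w:=\operatorname{tr}Q$. If $J$ is $K$-nontangential, then $|A|$ and all eigenvalues of $Q$ are comparable to $w$. Hence
\begin{equation}\label{eq:UV}
|U|^2\le Cw|\alpha|^2,\qquad w|V|^2\le C|\alpha|^2,\qquad w\le C\eps(J).
\end{equation}
A change of action-angle coordinates replaces $A$ by $\gamma(1+AH)^{-1}A\,{}^t\gamma$, where $\gamma\in GL_n(\Z)$ and $H(x)$ is real and symmetric. When $\eps(J)$ is small, a change of atlas therefore alters $\eps(J)$ and $K$ only by bounded factors.

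\subsection{The global structure in the K\"ahler case}\label{sub:global}

The next proposition is essentially known. See \cite[Sections 1 and 2]{Yos} for the coverings, and \cite{And,HKY} for the number of Bohr-Sommerfeld points. We include a proof of the form we need.

\begin{prop}\label{prop:global}
Suppose that $(X,\omega)$ admits a compatible complex structure.
\begin{enumerate}
\item The pullback $\tilde X$ of $X$ to the universal cover of $B$ is $\R^n\times T^n$, with global coordinates satisfying \eqref{eq:gauge}. There is a finite normal cover $B'\to B$ such that $X':=X\times_BB'$ is the quotient of $\tilde X$ by a group of translations.
\item For every compatible complex structure $J$, the holomorphic $1$-forms on $X'$ have a basis given by the components of $dx-\bar\tau\,d\theta+du$. Here $u\in C^\infty(X',\C^n)$, and $\tau$ is a constant symmetric matrix with $\im\tau>0$.
\item For every such $J$ and all $k\ge1$, we have $\dim H^0(X_J,L^k)=\#B_k$.
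\end{enumerate}
\end{prop}

\begin{proof}
(1) The complex vector bundle $TX\cong\mu^*T^*B\otimes\C$ is flat, so its real Chern classes vanish. By the theorems of Yau \cite{Yau} and Bieberbach, a compact K\"ahler manifold with $c_1=c_2=0$ in real cohomology is finitely covered by a torus (see \cite[Chapter IV, \S4]{Kob}). Thus $X$ is aspherical, and $\pi_1(X)$ has an abelian normal subgroup $\Lambda$ of finite index.

Let $\Z^r$ be the kernel of the map $\pi_1(T^n)\to\pi_1(X)$ given by a fiber. By the homotopy sequence, the universal cover of $B$ is a $K(\Z^r,2)$. It has finite dimension, so $r=0$. The group $\Lambda$ centralizes a finite index subgroup of the normal subgroup $\pi_1(T^n)\cong\Z^n$, hence all of it. So $\Lambda\cdot\pi_1(T^n)$ is abelian. It defines a cover $X'=X\times_BB'$ for which $H_1(T^n)\to H_1(X')$ is injective.

It follows that $X'\to B'$ has trivial monodromy. Hence the $dx_i$ are globally defined, $B'$ is the quotient of $\R^n$ by a lattice, and $X'\to B'$ is a principal $T^n$-bundle. Since $H^1(X';\R)\to H^1(T^n;\R)$ is onto, averaging gives closed connection forms $\alpha^i$. The form $\omega-\sum dx_i\wedge\alpha^i$ is the pullback of a closed form on $B'$, which is a constant form plus an exact one. So it equals $\sum dx_i\wedge\beta^i$ for closed $1$-forms $\beta^i$ on $B'$. We define $\theta$ on $\tilde X$ by $d\theta^i=\alpha^i+\beta^i$. The deck transformations of $\tilde X\to X'$ preserve $dx$ and $d\theta$, so they are translations. The pullback of $(L^k,\nabla)$ differs from \eqref{eq:gauge} by a flat bundle, which is removed by translating $x$.

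(2) By Hodge theory, the holomorphic $1$-forms give an $n$-dimensional subspace of $H^1(X';\C)$, the space of constant forms $U\cdot d\theta+V\cdot dx$. The Riemann bilinear relations say that $U\cdot V'=U'\cdot V$ on this subspace, and that $\im(U\cdot\bar V)>0$ for its nonzero elements. So it is a graph $U=-\bar\tau V$ as claimed.

(3) The preimage of $B_k$ in $\R^n$ is $k^{-1}\Z^n$, so $\#B_k=k^n\int_Bdx$. As the real Chern classes vanish, this number is $\chi(X_J,L^k)$ by Riemann-Roch. For the same reason $L^k\otimes K_X^{-1}$ is positive, and Kodaira vanishing applies.
\end{proof}

In the integrable case we fix these coordinates once and for all, and use them on the whole of $X'$ to define $A$, $K$ and $\eps(J)$. The charts $O_b$ are obtained from them by translating $x$.

\subsection{The limit operators}\label{sub:limit}

Let $a_0$ be a constant symmetric matrix with $q_0:=\im a_0>0$. On $L^2(\R^n,dy)$ put
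\[
D_0\varphi:=\bar a_0\del_y\varphi-\ii ky\varphi,\qquad \Delta_{a_0}:=\tfrac12D_0^*q_0^{-1}D_0 .
\]
Let $S:=\im(\bar a_0^{-1})=(a_0q_0^{-1}\bar a_0)^{-1}>0$. The map
\[
(T_{a_0}\psi)(y):=(\det S)^{1/4}\exp\Bigl(\frac{\ii k}{2}\,y\cdot\bar a_0^{-1}y\Bigr)\psi(S^{1/2}y)
\]
is unitary from $H^k$ onto $L^2(\R^n)$, and it is strongly continuous in $a_0$. Since $D_0$ annihilates the exponential factor, $T_{a_0}$ intertwines $\frac12\Delta^k_{\R^n}$ with $\Delta_{a_0}$. The eigenfunctions of $\frac12\Delta^k_{\R^n}$ with eigenvalue $kN$ are Hermite polynomials of degree $N$, and have parity $(-1)^N$ under $y\mapsto-y$.

Next consider a family with $\spadesuit$ and a point $b\in B_k$. Let $G_\theta$ be the real symmetric $2n\times2n$ matrix of the form $(U,V)\mapsto|\alpha|^2$ in \eqref{eq:norm}, computed with $A^0(b,\theta)=P^0+\ii Q^0$ in place of $A$. Define the homogenized matrix $G_b$ by
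\begin{equation}\label{eq:cell}
G_b[\xi]:=\min_{u\in C^\infty(T^n,\C)}\bigl\langle G_\theta[\xi+(\del_\theta u,0)]\bigr\rangle,\qquad\xi\in\C^{2n}.
\end{equation}
It is real and positive definite. Let $\LL_b$ be the operator with the quadratic form
\[
\int_{\R^n}\Bigl(G_b\bigl[(-\ii ky\varphi,\del_y\varphi)\bigr]-kn|\varphi|^2\Bigr)dy .
\]
By Williamson's theorem, a real linear symplectic change of $(U,V)$ turns $G_b$ into $\sum_i\nu_i(|U_i|^2+|V_i|^2)$ with $\nu_i>0$. Such a change is implemented by a unitary operator \cite[Theorems 21.5.3 and 18.5.9]{Hor}. So $\LL_b$ has a basis of eigenfunctions which are polynomials times a Gaussian, with eigenvalues
\begin{equation}\label{eq:nu}
k\sum_{i=1}^n\bigl((2m_i+1)\nu_i-1\bigr),\qquad m\in\Z_{\ge0}^n .
\end{equation}

\begin{lem}\label{lem:nu}
We have $\nu_i\ge1$ for all $i$. All the $\nu_i$ equal $1$ if and only if \eqref{eq:hess} holds.
\end{lem}

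\begin{proof}
Let $G'$ be the matrix given by \eqref{eq:norm} for $\av{A^0}(b)$. For a vector valued function $Z$ on $T^n$, the Cauchy-Schwarz inequality gives
\[
\av{(Q^0)^{-1}[Z]}\ge\av{Q^0}^{-1}[\av Z],
\]
with equality exactly when $Z=Q^0\eta$ for a constant vector $\eta$. Taking $Z=U+\del_\theta u+P^0V$, we get
\[
G_b[(U,V)]\ge G'[(U,V)]\ge2\im(U\cdot\bar V).
\]
The right hand side is invariant under real symplectic maps, so $\nu_i\ge1$.

Since $\det G'=1$ and $\det G_b=\prod\nu_i^2$, all the $\nu_i$ equal $1$ if and only if $G_b=G'$. By the equality case, this means that $(Q^0\eta-P^0V)\cdot d\theta$ is closed on the fiber for all constant $\eta$ and $V$. This is \eqref{eq:hess}.
\end{proof}

\section{Spectral convergence}\label{sec:spec}

\subsection{Convergence of spectral structures}

It suffices to consider sequences. Let $\Delta_i$ and $\Delta$ be nonnegative self-adjoint operators with compact resolvents on Hilbert spaces $H_i$ and $H$. Let $\E_i$ be the form of $\Delta_i$, and $\|f\|_1^2=\|f\|^2+\E_i(f)$. Suppose we are given linear maps $\Phi_i\colon H\to H_i$ of norm at most one, with $\|\Phi_i\psi\|\to\|\psi\|$ for all $\psi$.

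In this situation the notions of \cite{KS} read as follows. A sequence $f_i\in H_i$ converges to $\psi$ {\it strongly} if $\|f_i-\Phi_i\psi\|\to0$. It converges {\it weakly} if it is bounded and $(f_i,\Phi_i\psi')\to(\psi,\psi')$ for all $\psi'$. Bounded operators $R_i$ converge {\it compactly} to $R$ if $R_if_i\to R\psi$ strongly whenever $f_i\to\psi$ weakly. Finally, $(H_i,\Delta_i)\to(H,\Delta)$ {\it compactly} if the spectral projections converge compactly for every bounded interval $(t,t']$ whose endpoints are not eigenvalues of $\Delta$.

\begin{fact}[{\cite[Theorems 2.4 and 2.6]{KS}}]\label{fact:KS}
We have $(H_i,\Delta_i)\to(H,\Delta)$ compactly if and only if $(\Delta_i+1)^{-1}\to(\Delta+1)^{-1}$ compactly. In that case $\Delta_i$ and $\Delta$ have the same number of eigenvalues in each interval as above, for large $i$.
\end{fact}

\begin{lem}\label{lem:crit}
Compact convergence holds under the following two conditions.
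\begin{enumerate}
\item[(a)] Every sequence with $\sup_i\|f_i\|_1<\infty$ has a strongly convergent subsequence, and the same is true along every subsequence of indices.
\item[(b)] If $\Delta\psi=\lambda\psi$, there are $F_i\to\psi$ strongly and $\delta_i\to0$ such that $|\E_i(f,F_i)-\lambda(f,F_i)|\le\delta_i\|f\|_1$ for all $f$ in the form domain.
\end{enumerate}
\end{lem}

\begin{proof}
Put $R_i=(\Delta_i+1)^{-1}$ and $R=(\Delta+1)^{-1}$, and note that $\|R_ig\|_1\le\|g\|$. Taking $f=R_ig$ in (b), we find $\|F_i-(\lambda+1)R_iF_i\|\le\delta_i$. Thus $R_i\Phi_i\psi\to R\psi$ strongly for eigenvectors $\psi$, and by density for all $\psi$.

Now let $g_i\to g$ weakly. If $\psi'$ is the strong limit of a subsequence of $R_ig_i$, then $(\psi',\psi)=\lim(g_i,R_i\Phi_i\psi)=(g,R\psi)$ for all $\psi$. So $\psi'=Rg$, and $R_ig_i\to Rg$ strongly by (a).
\end{proof}

\subsection{The error in the eigenvalues}

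The next lemma is a version of the classical principle, going back to Temple and Kato \cite{Kat}, that the error of a Rayleigh quotient is quadratic in the residual.

\begin{lem}\label{lem:rate}
Let $\E$ be the form of a nonnegative operator with compact resolvent which has exactly $m$ eigenvalues in $(\lambda-k/2,\lambda+k/2]$. Suppose that all $F$ in some $m$-dimensional subspace of the form domain satisfy
\[
|\E(f,F)-\lambda(f,F)|\le\delta\|f\|_1\|F\|\ \text{ for all }f,\qquad
\bigl|\E(F)-\lambda\|F\|^2\bigr|\le\delta^2\|F\|^2 .
\]
If $\delta$ is small, these $m$ eigenvalues lie within $C\delta^2$ of $\lambda$. The bound on $\delta$ and the constant $C$ depend only on $\lambda$ and $k$.
\end{lem}

\begin{proof}
Expand $F=\sum c_je_j$ in orthonormal eigenvectors with eigenvalues $\lambda_j$. The first assumption says that $\sum|c_j|^2(\lambda_j-\lambda)^2/(1+\lambda_j)\le\delta^2\|F\|^2$. If $\Pi$ is the spectral projection of the interval, it follows that $\|F-\Pi F\|_1\le C\delta\|F\|$. For small $\delta$ we thus have $\|\Pi F\|\ge\|F\|/2$, and $\Pi F$ runs over the whole range of $\Pi$. The vectors $\Pi F$ and $F-\Pi F$ are orthogonal for the form $\E-\lambda\|\cdot\|^2$. So the second assumption gives $\bigl|\E(\Pi F)-\lambda\|\Pi F\|^2\bigr|\le C\delta^2\|\Pi F\|^2$.
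\end{proof}

\section{The compact spectral convergence}\label{sec:cpt}

In this section $\eps=\eps(J)$ is assumed to be sufficiently small. In Subsections \ref{sub:local} and \ref{sub:loc}, $J$ is either integrable and $K$-nontangential, or a member of a family with $\spadesuit$. There we verify condition (a) of Lemma \ref{lem:crit}. Condition (b) is then treated separately in the two cases.

\subsection{A local estimate}\label{sub:local}

Put $\hat w:=w/\av w$. This weight need not be uniformly bounded from above or from below.

\begin{lem}\label{lem:poinc}
We have $|\del_xA|^2\le C\eps w$. On every fiber, for $g\in C^\infty(T^n,\C)$ and $p=1,2$, we have
\begin{equation}\label{eq:poinc}
\av{(1+\hat w)|g^\perp|^p}\le C\av{|\del_\theta g|^p}.
\end{equation}
\end{lem}

\begin{proof}
Under $\spadesuit$, both $w$ and $\eps$ are comparable to $s$, and the claims are clear. Let $J$ be integrable. A nonnegative function $u$ on $\R^n$ whose Hessian is bounded by $\delta$ satisfies $|du|^2\le2\delta u$, by Taylor's formula (Glaeser's inequality \cite{Gla}). For fixed $\theta$ and a real unit vector $\xi$, apply this on $\tilde X$ to the functions $KQ[\xi]\pm P[\xi]\ge0$. This gives the first claim.

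On a fixed fiber, put $m(\theta^2,\dots,\theta^n):=\int_0^{2\pi}Q_{11}\,d\theta^1$. By \eqref{eq:int},
\[
|\del_{\theta^j}Q_{11}-\del_{\theta^1}Q_{j1}|\le C|A||\del_xA|\le CQ_{11}.
\]
Integrating in $\theta^1$, we get $|\del_{\theta^j}m|\le Cm$. So $m$ is comparable to its mean. Since $w$ is comparable to $Q_{11}$, we obtain $\int_0^{2\pi}\hat w\,d\theta^1\le C$ on every $\theta^1$-circle. On such a circle we also have
\[
\max|g^\perp|^p\le C\int_0^{2\pi}\bigl(|g^\perp|^p+|\del_{\theta^1}g|^p\bigr)d\theta^1 .
\]
Hence $\av{\hat w|g^\perp|^p}\le C\av{|g^\perp|^p+|\del_\theta g|^p}$, and the usual Poincar\'e inequality on $T^n$ finishes the proof.
\end{proof}

For $b\in B_k$ put $\ell=\ell_b:=\av w(b)^{1/2}\le C\sqrt\eps$. In the coordinates centered at $b$, we rescale by
\[
y:=x/\ell,\qquad a:=A/\ell^2,\qquad q:=\im a,\qquad W:=w/\ell^2 .
\]
Put $a_0:=\av a|_{y=0}$ and $q_0:=\im a_0$. Then $a_0$ stays in a compact subset of the Siegel upper half space. Formula \eqref{eq:norm} and the first two inequalities of \eqref{eq:UV} hold for $\alpha=U\cdot\ell d\theta+V\cdot dy$, with $a,W$ in place of $A,w$. Moreover
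\begin{equation}\label{eq:a}
|a|\le CW,\quad |q^{-1}|\le C/W,\quad |\del_ya|\le C\sqrt{\eps W},\quad |\del_y^2a|\le C\eps .
\end{equation}
The function $\av W^{1/2}$ equals $1$ at $y=0$ and is $C\sqrt\eps$-Lipschitz. So on the ball $\Omega:=\{|y|<\eps^{-1/4}\}$, which lies inside $O_b$, we have
\begin{equation}\label{eq:Omega}
\tfrac12\le\av W\le2,\qquad |\av a-a_0|\le C\sqrt\eps\,|y| .
\end{equation}
In the rescaled coordinates we integrate against $dy\,d\theta$, and we multiply sections by $\ell^{n/2}$ so that their norms are unchanged.

\subsection{Localization to the Bohr-Sommerfeld fibers}\label{sub:loc}

Define a map $\Psi_J\colon\bigoplus_{b\in B_k}L^2(\R^n)\to L^2(X,L^k)$ by
\[
(\Psi_J\varphi)(x,\theta):=\ell_b^{-n/2}\varphi_b(x/\ell_b)\quad\text{over }O_b,
\]
and by $0$ elsewhere. It has norm at most one, and $\|\Psi_J\varphi\|\to\|\varphi\|$ as $\eps\to0$.

\begin{prop}\label{prop:cpt}
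If $\eps(J_i)\to0$ and $\sup_i\|f_i\|_1<\infty$, then there is $\varphi$ such that $\|f_i-\Psi_{J_i}\varphi\|\to0$ along a subsequence.
\end{prop}

\begin{proof}
We omit the index $i$. By \eqref{eq:BK}, $\|\nabla f\|$ is bounded. The fiber derivative $\nabla_\theta=\del_\theta-\ii kx$ multiplies the $m$-th Fourier coefficient by $\ii(m-kx)$, and $|\nabla_\theta f|^2\le Cw|\nabla f|^2$ by \eqref{eq:UV}. Outside $\bigcup_bO_b$ we have $|m-kx|\ge c$. So the $L^2$-norm of $f$ there is $O(\sqrt\eps)$.

Over $O_b$ we have $|m|\le2|m-kx|$. Together with \eqref{eq:poinc}, this gives
\begin{equation}\label{eq:perp}
\av{(1+\hat w)|f^\perp|^2}\le C\av{|\del_\theta f|^2}\le C\eps\av{|\nabla f|^2}.
\end{equation}
It remains to find a convergent subsequence of the functions $\av f$ of $y$. Since $\av{\nabla_\theta f}=-\ii kx\av f$, the Cauchy-Schwarz inequality gives
\[
|\av f|^2\le C\frac{\av w}{|x|^2}\av{|\nabla f|^2}\le C\bigl(|y|^{-2}+\eps\bigr)\av{|\nabla f|^2}.
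\]
So the integral of $|\av f|^2$ over $\{|y|>R\}$ is at most $C(R^{-2}+\eps)$.

On a fixed ball $\{|y|<R\}$ consider $g:=\av{Wf}$. By \eqref{eq:Omega} and \eqref{eq:perp}, the difference $g-\av f=(\av W-1)\av f+\av{Wf^\perp}$ tends to $0$ in $L^2$. By \eqref{eq:a} and \eqref{eq:UV},
\[
|\del_yg|^2\le C\av W\bigl(\eps\av{|f|^2}+\av{W|\del_yf|^2}\bigr)\le C\av{|f|^2+|\nabla f|^2}.
\]
Rellich's theorem and a diagonal argument complete the proof.
\end{proof}

\subsection{Holomorphic coordinates}

In this subsection and the next, $J$ is integrable and $K$-nontangential. We fix $b\in B_k$ and use the rescaled coordinates on all of $\tilde X$, where \eqref{eq:a} remains valid. Put $\D:=\ell^{-1}\del_\theta+\bar a\,\del_y$. For a vector valued function $v$, we regard $\D v$ as the matrix $(\D_iv_j)$, and likewise $\del_yv$ and $\del_\theta v$.

\begin{prop}\label{prop:corr}
There is a smooth map $v\colon\tilde X\to\C^n$ such that $\D v=\bar a_0-\bar a$ and
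\begin{equation}\label{eq:corr}
\int_{\Omega\times T^n}e^{-|y|}(1+W)\rho^2\le C\eps,\qquad\text{where }\rho:=|v|+|\del_yv| .
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{prop:global} (2), the periods along the fibers of a holomorphic $1$-form on $X'$ can be prescribed arbitrarily. So there is $v\colon\tilde X\to\C^n$ such that the components of $dy-\ell\bar a_0d\theta+dv$ are pullbacks of holomorphic forms on $X'$. Put $M:=1+\del_yv$. This matrix descends to $X'$, and
\begin{equation}\label{eq:v}
\ell^{-1}\del_\theta v=\bar a_0-\bar aM .
\end{equation}
This is the equation $\D v=\bar a_0-\bar a$. Differentiating it in $y_m$, we get $\D_iM_{mj}=-\sum_l(\del_{y_m}\bar a_{il})M_{lj}$. By \eqref{eq:a}, it follows that $|\delb M|^2\le C\eps|M|^2$.

We first show that $M$ is almost constant along the fibers. Take the weight $\chi(y):=\av W(1+|y|)^{-n-2}$. As $\av W^{1/2}$ is $C\sqrt\eps$-Lipschitz and at most $C(1+|y|)$, we have $\av W^{1/2}|\del_y\chi|\le C\chi$. For each entry $g$ of $M$, integration by parts in $y$ and in $\theta$ gives
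\[
2\ii\im\int\chi^2\,\del_\theta g\cdot\del_y\bar g
=-\int\bar g\,\del_y(\chi^2)\cdot\del_\theta g
=-\int\overline{g^\perp}\,\del_y(\chi^2)\cdot\del_\theta g .
\]
The integrals are over $\tilde X$. They converge, and there are no boundary terms, because $M$ and $W$ descend to $X'$. Using \eqref{eq:norm} and $|\ell^{-1}\del_\theta g|\le C\sqrt W|dg|$, we obtain
\[
\int\chi^2|dM|^2\le C\eps\int\chi^2|M|^2+C\int\chi^2\sqrt{\hat w}\,|M^\perp||dM| .
\]
By \eqref{eq:poinc} and \eqref{eq:UV}, $\av{(1+\hat w)|M^\perp|^2}\le C\eps\av{|dM|^2}$. So the last term is at most $C\sqrt\eps\int\chi^2|dM|^2$ and can be absorbed. Therefore
\[
\int\chi^2(1+\hat w)|M^\perp|^2\le C\eps^2\int\chi^2|M|^2 .
\]

The average of $M$ is determined by the periods. Indeed, \eqref{eq:v} gives $\av{\bar aM}=\bar a_0$. Put $M_0(y):=\av{\bar a}^{-1}\bar a_0$. Since $|\av{\bar a}^{-1}|\le C/\av W$, we have $\int\chi^2|M_0|^2\le C$ and
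\[
|\av M-M_0|^2=\bigl|\av{\bar a}^{-1}\av{\bar aM^\perp}\bigr|^2\le C\av{\hat w|M^\perp|^2}.
\]
Combining these estimates,
\[
\int\chi^2(1+\hat w)|M-M_0|^2\le C\eps^2\int\chi^2|M-M_0|^2+C\eps^2 ,
\]
so the left hand side is at most $C\eps^2$. On $\Omega$ we have $|M_0-1|\le C\sqrt\eps|y|$ by \eqref{eq:Omega}. Hence, for $1\le R\le\eps^{-1/4}$,
\[
\int_{|y|<R}(1+W)|\del_yv|^2\le C\eps R^{2n+4}.
\]

It remains to estimate $v$ itself. Add a constant so that $\int_{|y|<1}v=0$. The Poincar\'e inequality on balls then gives $\int_{|y|<R}|\av v|^2\le C\eps R^{3n+6}$. By \eqref{eq:v} and $\ell^2(1+W)\le C\eps$, we have $|\del_\theta v|^2\le C\eps(1+W|M|^2)$. So \eqref{eq:poinc} gives $\int_{|y|<R}(1+W)|v^\perp|^2\le C\eps R^{2n+4}$. Altogether $\int_{|y|<R}(1+W)\rho^2\le C\eps R^{3n+6}$, and summing over shells yields \eqref{eq:corr}.
\end{proof}

\subsection{Approximate eigensections}

\begin{prop}\label{prop:quasi}
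Let $b\in B_k$, $N\in\Z_{\ge0}$ and $\lambda=kN$. There is a linear map $\psi\mapsto F$ from the $\lambda$-eigenspace of $\frac12\Delta^k_{\R^n}$ to the smooth sections of $L^k$ supported over $O_b$, such that for $\|\psi\|=1$ and all sections $f$,
\begin{align}
\|F-\Psi_JT_{a_0}\psi\|&\le C\sqrt\eps,\label{eq:q1}\\
|\E(f,F)-\lambda(f,F)|&\le C\sqrt\eps\,\|f\|_1,\label{eq:q2}\\
\bigl|\E(F)-\lambda\|F\|^2\bigr|&\le C\eps.\label{eq:q3}
\end{align}
Here $T_{a_0}\psi$ is placed in the summand indexed by $b$.
\end{prop}

\begin{proof}
We write $\gamma$ for any function which equals $Ce^{-c|y|^2}$ on $\Omega$ and vanishes outside; the constants may change from line to line. Take an even cutoff function $\beta$, supported in the open unit ball and equal to $1$ near $0$. Put
\[
\varphi(y):=\beta(\eps^{1/4}y)(T_{a_0}\psi)(y),\qquad\eta:=q_0^{-1}D_0\varphi .
\]
Then $\varphi$ has parity $(-1)^N$, and $\eta$ has the opposite parity. The derivatives of $\varphi$ of order at most two are bounded by $\gamma$. By the Gaussian decay,
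\begin{equation}\label{eq:cut}
\|\varphi-T_{a_0}\psi\|+\|(\Delta_{a_0}-\lambda)\varphi\|\le C\eps .
\end{equation}
Put $D:=\D-\ii ky$, so that the integrand of $\E(f)$ is $\frac12q^{-1}[Df]$.

{\it Step 1: construction of $F$.} Write the map of Proposition \ref{prop:corr} as $v=v'-\bar a_0v''$ with $v',v''$ real, so that $v''=q_0^{-1}\im v$. The conjugate of \eqref{eq:v} gives $\D\bar v=a_0-a+O(W\rho)$. Therefore
\begin{equation}\label{eq:Dv}
\D v''=qq_0^{-1}-1+O(W\rho),\qquad \D v'=qq_0^{-1}\bar a_0-\bar a+O(W\rho).
\end{equation}
Define
\[
F:=e^{-\ii k\,y\cdot v''}F_0,\qquad F_0:=\varphi+\sum_j\sin(v'_j)\,\del_{y_j}\varphi .
\]
The sine ensures that $|F_0|\le\gamma$, although $v$ is small only in the mean. We also have $|F_0-\varphi|+|F-\varphi|\le\gamma\rho$. By \eqref{eq:Dv},
\begin{align*}
\D F_0&=qq_0^{-1}\bar a_0\del_y\varphi+O(\gamma W\rho),\\
\D(y\cdot v'')+y&=qq_0^{-1}y+O\bigl((1+|y|)W\rho\bigr).
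\end{align*}
It follows that $DF=q\eta+O(\gamma W\rho)$. Now \eqref{eq:a} and \eqref{eq:corr} give
\begin{equation}\label{eq:close}
\int q^{-1}[DF-q\eta]+\|F-\varphi\|^2\le C\eps .
\end{equation}
In particular \eqref{eq:q1} holds.

{\it Step 2: the residual.} Put $E(y,\theta):=a(y,\theta)-a(0,\theta)$. By \eqref{eq:a} and Taylor's formula,
\begin{equation}\label{eq:E}
\begin{gathered}
|E|+|\del_yE|\le C\sqrt{\eps(1+W)}\,(1+|y|)^2,\\
\av E=(\text{a linear function of }y)+O(\eps|y|^2).
\end{gathered}
\end{equation}
Since $\eta$ does not depend on $\theta$, integration by parts gives
\begin{equation}\label{eq:parts}
\int Df\cdot\bar\eta=2(f,\Delta_{a_0}\varphi)-I_1(f)-I_2(f),
\end{equation}
where
\[
I_1(f):=\int f\,\dv_y(\bar E\bar\eta),\qquad
I_2(f):=\int f\sum_{i,j}\bigl(\bar a(0,\theta)-\bar a_0\bigr)_{ij}\del_{y_j}\bar\eta_i .
\]
We estimate $I_1$ by \eqref{eq:E}. In $I_2$ we may replace $f$ by $f^\perp$, and then apply \eqref{eq:poinc} with $p=1$ and the weight $\hat w=W(0,\cdot)$ of the central fiber. This gives
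\begin{equation}\label{eq:I}
|I_1(f)|\le C\sqrt\eps\,\|f\|,\qquad|I_2(f)|\le\int\gamma|\del_\theta f| .
\end{equation}
The last integral is at most $C\sqrt\eps\|f\|_1$ by \eqref{eq:perp}. By \eqref{eq:close} we have $2\E(f,F)=\int Df\cdot\bar\eta+O(\sqrt\eps\|f\|_1)$. So \eqref{eq:q2} follows from \eqref{eq:parts}, \eqref{eq:cut} and \eqref{eq:close}.

{\it Step 3: the Rayleigh quotient.} We start from the identity
\[
2\E(F)=\int q^{-1}[DF-q\eta]+2\re\int DF\cdot\bar\eta-\int q[\eta].
\]
The products $\eta_i\bar\eta_j$ are even, so the linear part of $\av E$ does not contribute to the last integral. Hence $\int q[\eta]=\int q_0[\eta]+O(\eps)=2\lambda\|\varphi\|^2+O(\eps)$. With \eqref{eq:close} and \eqref{eq:parts}, we find
\[
\E(F)-\lambda\|F\|^2=-\lambda\|F-\varphi\|^2-\re\bigl(I_1(F)+I_2(F)\bigr)+O(\eps).
\]
The terms $\|F-\varphi\|^2$ and $I_1(F-\varphi)$ are $O(\eps)$ by \eqref{eq:close} and \eqref{eq:I}. So is $I_1(\varphi)=-\int\del_y\varphi\cdot\av{\bar E}\bar\eta$, by the same parity argument.

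It remains to treat $I_2(F)$. Since $\del_y\eta$ has parity $(-1)^N$, we have $I_2(F)=I_2(F_+)$, where
\[
F_+(y,\theta):=\tfrac12\bigl(F(y,\theta)+(-1)^NF(-y,\theta)\bigr).
\]
By \eqref{eq:v}, we have $\ell^{-1}\del_\theta v'=S'+O(W\rho)$ and $\ell^{-1}\del_\theta v''=S''+O(W\rho)$. Here the matrices $S'(y,\theta)$ and $S''(y,\theta)$ are real-linear functions of $a(y,\theta)-a_0$ with bounded constant coefficients. Hence
\[
\ell^{-1}\del_\theta F=S'(0,\theta)\del_y\varphi-\ii kS''(0,\theta)y\varphi+O\bigl(\gamma(1+W)\rho+\gamma|E|\bigr).
\]
The first two terms have parity $(-1)^{N+1}$, so they cancel in $\del_\theta F_+$. The remainder has $L^1$-norm $O(\sqrt\eps)$ by \eqref{eq:corr} and \eqref{eq:E}. Now \eqref{eq:I} gives $|I_2(F_+)|\le C\ell\sqrt\eps\le C\eps$. This proves \eqref{eq:q3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We define the convergence of Hilbert spaces in \eqref{eq:main} by $\Phi_J:=\Psi_J\circ\bigoplus_bT_{a_0}$, where $a_0$ depends on $b$ and $J$. Take any sequence of $K$-nontangential complex structures with $\eps(J_i)\to0$. Every subsequence has a further subsequence along which the matrices $a_0$ converge. So Proposition \ref{prop:cpt} gives condition (a) of Lemma \ref{lem:crit}. Condition (b) follows from \eqref{eq:q1} and \eqref{eq:q2}. This proves the compact convergence.

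Fix $\lambda=kN$. Since the sequence was arbitrary, Fact \ref{fact:KS} provides $\eps_0>0$ such that, for $\eps(J)\le\eps_0$, the number of eigenvalues in $(\lambda-k/2,\lambda+k/2]$ is the multiplicity of $\lambda$ in the limit. The sections of Proposition \ref{prop:quasi} have disjoint supports for different $b$. By \eqref{eq:q1} they span a space of exactly this dimension. So Lemma \ref{lem:rate} applies with $\delta=C\sqrt\eps$.
\end{proof}

\subsection{Almost complex structures}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
The ratio $\ell_b/\sqrt s$ has a positive limit. So we may take $\ell=\sqrt s$ in the rescaling and in the definition of $\Psi_{J_s}$, and Proposition \ref{prop:cpt} remains true. We check condition (b) of Lemma \ref{lem:crit} for these maps.

In the coframe $(\ell d\theta,dy)$, the components of $\nabla f$ are
\[
\bigl(\ell^{-1}\del_\theta f-\ii kyf,\ \del_yf\bigr).
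\]
In this coframe the metric on covectors is uniformly positive definite over $O_b$, and equals $G_\theta+O(\ell(1+|y|))$.

Let $u_\xi$ be the minimizer in \eqref{eq:cell} with mean zero. It is smooth, and linear in $\xi$. Put $(\sigma'_\xi,\sigma''_\xi):=G_\theta(\xi+(\del_\theta u_\xi,0))$. The Euler-Lagrange equation gives
\[
\dv_\theta\sigma'_\xi=0,\qquad\av{(\sigma'_\xi,\sigma''_\xi)}=G_b\xi .
\]
Take an eigenfunction of $\LL_b$ with eigenvalue $\lambda$, and cut it off as in the proof of Proposition \ref{prop:quasi} to obtain $\varphi$. Put
\[
\xi(y):=(-\ii ky\varphi,\del_y\varphi),\qquad F:=\varphi+\ell\,u_{\xi(y)}(\theta).
\]
The components of $\nabla F$ are $\xi+(\del_\theta u_\xi,0)+O(\ell\gamma)$. We integrate by parts. The term containing $\ell^{-1}\del_\theta f$ vanishes, and we get
\[
(\nabla f,\nabla F)=(f,Z)+O(\ell\|f\|_1),\qquad Z:=\ii k\,y\cdot\sigma'_{\xi(y)}-\dv_y\sigma''_{\xi(y)} .
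\]
Here $|Z|\le\gamma$ and $\av Z=(\LL_b+kn)\varphi$. By \eqref{eq:perp}, $(f,Z^\perp)=(f^\perp,Z)=O(\ell\|f\|_1)$. In view of \eqref{eq:BK}, we conclude that $2\E(f,F)=\lambda(f,F)+O(\ell\|f\|_1)$. This is (b), and the compact convergence follows. The remaining assertions follow from \eqref{eq:nu} and Lemma \ref{lem:nu}.
\end{proof}

\section{Convergence of quantum Hilbert spaces}\label{sec:hilb}

\subsection{Nontangential families}

\begin{cor}\label{cor:proj}
Let $\{J_s\}$ be as in Theorem \ref{thm:main}. For every $k\ge1$, the orthogonal projections onto $H^0(X_{J_s},L^k)$ converge compactly to the orthogonal projection onto $\bigoplus_{b\in B_k}\ker\Delta^k_{\R^n}$.
\end{cor}

\begin{proof}
The spectral projections of $(-k/2,k/2]$ converge compactly, and they have rank $\#B_k$ for small $s$. By Proposition \ref{prop:global} (3), their range is then $H^0(X_{J_s},L^k)$.
\end{proof}

\subsection{Collapsing fibers}

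Now let $J$ be an arbitrary compatible complex structure. Up to a bounded factor, $\kappa=\kappa(J)$ equals $\sup_{X'}|\Theta|$, and we take this as its definition. Then
\begin{equation}\label{eq:kappa}
|\nabla_\theta f|^2\le\kappa|\nabla f|^2,\qquad|d\phi|^2\le\kappa|\del_x\phi|^2
\end{equation}
for sections $f$ and functions $\phi=\phi(x)$. Fix $b\in B_k$, and center the coordinates \eqref{eq:gauge} on $\tilde X$ at a lift of $b$.

\begin{lem}\label{lem:sigma}
The pullback of $L^k$ to $\tilde X$ has a holomorphic section $\sigma=e^g$, where $g\colon\tilde X\to\C$ is smooth, such that $\sigma$ and $\nabla\sigma$ have Gaussian decay in $x$. The rate of decay may depend on $J$.
\end{lem}

\begin{proof}
In Proposition \ref{prop:global} (2), write $u=u'-\bar\tau u''$ with $u',u''$ real. Put $Y:=x+u'$ and $dT:=d\theta+du''$. Then $dY-\bar\tau dT$ is holomorphic, so $\delb Y=\bar\tau(dT)^{0,1}$. It follows that the forms $\delb Y_i$ span the antiholomorphic $1$-forms on $X'$, and that
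\[
(Y\cdot dT)^{0,1}=\delb\bigl(\tfrac12Y\cdot\bar\tau^{-1}Y\bigr).
\]
We have
\[
x\cdot d\theta=Y\cdot dT-d(x\cdot u'')+\alpha,\qquad\alpha:=u''\cdot dx-u'\cdot dT .
\]
The form $\alpha$ descends to $X'$. Since $\omega$ has type $(1,1)$, the two formulas show that $\delb\alpha^{0,1}=0$. By Hodge theory, $\alpha^{0,1}=\delb(g_0+\xi\cdot Y)$ for some $g_0\in C^\infty(X',\C)$ and $\xi\in\C^n$. Thus
\[
g:=\ii k\bigl(\tfrac12Y\cdot\bar\tau^{-1}Y-x\cdot u''+g_0+\xi\cdot Y\bigr)
\]
satisfies $\delb g=\ii k(x\cdot d\theta)^{0,1}$, and $e^g$ is holomorphic. The decay follows from $\im(\bar\tau^{-1})>0$.
\end{proof}

For a general section, the fiberwise energy can vanish at every point of $k^{-1}\Z^n$. For a section which has a logarithm, it can vanish only at the origin.

\begin{lem}\label{lem:wind}
Let $f=e^g$ with $g\in C^\infty(T^n,\C)$, and let $x\in\R^n$. With $c_0:=(4\pi)^{-2}$, we have
\[
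\av{|\del_\theta f-\ii kxf|^2}\ge c_0\min(1,|x|^2)\av{|f|^2}.
\]
\end{lem}

\begin{proof}
On a $\theta^i$-circle, put $m:=\max|f|$ and $I:=\int_0^{2\pi}|\del_{\theta^i}f-\ii kx_if|\,d\theta^i$. The oscillation of $|f|$ is at most $I$. So if $I\le m/2$, then $|f|\ge m/2$ on the circle, and
\[
2\pi k|x_i|=\Bigl|\int_0^{2\pi}(\del_{\theta^i}g-\ii kx_i)\,d\theta^i\Bigr|\le\frac{2I}m .
\]
In either case $I\ge\frac m2\min(1,|x_i|)$. We apply the Cauchy-Schwarz inequality to $I$, average over the circles, and sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilb}]
Normalize the section of Lemma \ref{lem:sigma} by $\int_{\tilde X}|\sigma|^2=1$. Put
\[
\phi(x):=\frac{\sqrt{c_0/2}}{\kappa}\int_0^{|x|}\min(1,t)\,dt,\qquad f:=e^\phi\sigma .
\]
By the Gaussian decay, \eqref{eq:BK} holds for $f$ on $\tilde X$. Since $\sigma$ is holomorphic, $2\E(f)=\int|d\phi|^2|f|^2$. So Lemma \ref{lem:wind} and \eqref{eq:kappa} give
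\[
\frac{c_0}\kappa\int\min(1,|x|^2)|f|^2\le\|\nabla f\|^2\le\int\Bigl(\frac{c_0}{2\kappa}\min(1,|x|^2)+kn\Bigr)|f|^2 .
\]
Assume $4kn\kappa\le c_0$. The function $\frac{c_0}{2\kappa}\min(1,|x|^2)-kn$ is at least $kn$ outside the ball $\{|x|^2\le4kn\kappa/c_0\}$, and at least $-kn$ inside it. So at least half of the mass of $|f|^2$ lies over this ball, where $\phi\le C$. Therefore
\begin{equation}\label{eq:agmon}
\int_{\tilde X}e^{2\phi}|\sigma|^2\le C .
\end{equation}

Sum the translates of $\sigma$ under the deck group $\pi_1(B)$ of $\tilde X\to X$. This group contains a lattice of translations with finite index, so the series converges locally uniformly. It defines a section $\vartheta'_b\in H^0(X_J,L^k)$. For $z\in X$, summing over the lifts $\tilde z$ of $z$, we have $\sum e^{-\phi(\tilde z)}\le C$. Hence
\[
|\vartheta'_b(z)|^2\le C\sum_{\tilde z}e^{\phi(\tilde z)}|\sigma(\tilde z)|^2 .
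\]
Every lift satisfies $\phi(\tilde z)\ge c\,\mathrm{dist}(\mu(z),b)^2/\kappa$. So \eqref{eq:agmon} gives the first estimate of the theorem for $\vartheta'_b$.

Over $O_b$, all lifts but one have $|x|\ge r_0$. The same argument, applied to these lifts, shows that $\vartheta'_b-\sigma$ has $L^2$-norm $O(e^{-c/\kappa})$ over $O_b$. Thus the Gram matrix of $\{\vartheta'_b\}_{b\in B_k}$ is $1+O(e^{-c/\kappa})$. For small $\kappa$, these sections form a basis by Proposition \ref{prop:global} (3). Applying the inverse square root of the Gram matrix, we obtain an orthonormal basis $\{\vartheta_b\}$. Since $B$ has finite diameter, it satisfies the first estimate with a smaller $c$. The second estimate follows from \eqref{eq:kappa}, because $\|\nabla\vartheta_b\|^2=kn$ by \eqref{eq:BK}.
\end{proof}

\section{Examples}\label{sec:ex}

Let $T^2=\R/\Z\times\R/2\pi\Z$, with $\omega=dx\wedge d\theta$ and $\mu=x$. Sections of $L^k$ are the functions with $f(x+1,\theta)=e^{\ii k\theta}f(x,\theta)$, and the connection is \eqref{eq:gauge}. On $X=(T^2)^n$ we take the product of these data, so that $\#B_k=k^n$.

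\subsection{K\"ahler quantization}

Let $\phi\in C^\infty(T^n,\R)$ be nonconstant, with $1+\mathrm{Hess}\,\phi>0$. The family $A_s=\ii s(1+\mathrm{Hess}\,\phi(\theta))$ satisfies \eqref{eq:int} and $\spadesuit$. It is not asymptotically semiflat, so its Ricci curvatures have no uniform lower bound. For $n=1$, the family $A_s=\ii s(\sin^2\theta+e^{-1/s})$ does not even satisfy $\spadesuit$. Theorem \ref{thm:main} applies to both. We now turn to the families which show its sharpness.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
First let $n=1$, where every $J$ is integrable. Take $R\in\R$ and an even, $1/k$-periodic, smooth function $\Theta(x)>0$. Put
\begin{equation}\label{eq:twist}
A:=\bigl(R-\ii/\Theta\bigr)^{-1}.
\end{equation}
The fiber metric $|A|^2/Q$ is then $\Theta$. A section is determined by its Fourier coefficients $f_0,\dots,f_{k-1}\in L^2(\R)$ in $\theta$. We write $f_m=e^{\ii R(kx-m)^2/(2k)}g(x-m/k)$. By \eqref{eq:norm}, $\E$ becomes the direct sum of $k$ copies of the form
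\[
\frac12\int_\R\Theta\Bigl|g'+\frac{kx}{\Theta}g\Bigr|^2dx
=\frac12\int_\R\Bigl(\Theta|g'|^2+\frac{k^2x^2}\Theta|g|^2-k|g|^2\Bigr)dx .
\]
This form does not depend on $R$. Its kernel is spanned by an even function, so $\lambda^{k+1}(J)$ is at most the Rayleigh quotient of any odd function.

Write $\Theta=t(1+\beta(x))$ and $x=\sqrt t\,y$, and take $g=ye^{-ky^2/2}$. With derivatives and norms now taken in $y$, we obtain
\begin{equation}\label{eq:ray}
\lambda^{k+1}(J)\le k+\frac1{2\|g\|^2}\int_\R\beta(\sqrt t\,y)\Bigl(g'^2-\frac{k^2y^2g^2}{1+\beta(\sqrt t\,y)}\Bigr)dy .
\end{equation}

The derivative $g'$ vanishes at $y=\pm k^{-1/2}$. So there is an even function $\chi\in C_c^\infty(\R,[0,1])$, not identically zero, on whose support $4g'^2\le k^2y^2g^2$. For small $t$ put
\[
\beta(x):=\sum_{m\in\Z}\chi\bigl((x-m/k)/\sqrt t\bigr).
\]
In \eqref{eq:ray}, the term $m=0$ contributes a negative constant, and the other terms contribute $o(1)$ as $t\to0$. Thus $\lambda^{k+1}(J)\le k-c$ for all small $t$ and all $R$. Taking $R=r/t$ with $r\ge0$, we have
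\begin{equation}\label{eq:ex}
|\del_x^mA|\le\frac{C_m\,t^{1-m/2}}{1+r}\quad(m\ge0),\qquad Q\ge\frac{c\,t}{(1+r)^2}.
\end{equation}
In particular $\sup|A|\le C(1+r)\inf Q$.

For (1), take $r=0$ and $t=s$, and interpolate between the $C^1$ and $C^2$ bounds. For (2), take $r=1/s$, and then $t\le s$ so small that $K(|A|)\ge C(1+r)$ everywhere. For (3), take $t=s$ and $r=e^{1/s}$. Then every derivative of $A_s$ in $(s,x)$ is $O(s^{-m}e^{-1/s})$ for some $m$.

For the last assertion, take $R=0$, $t=s$ and $\beta=\sin^2(\pi kx)$. This family is asymptotically semiflat. We have $\beta(\sqrt s\,y)=\pi^2k^2sy^2+O(s^2y^4)$ and
\[
\int y^2\bigl(g'^2-k^2y^2g^2\bigr)dy=\int y^2(1-2ky^2)e^{-ky^2}dy=-2\|g\|^2 .
\]
So \eqref{eq:ray} gives $\lambda^{k+1}(J_s)\le k-\pi^2k^2s+O(s^2)$.

For general $n$, use the same structure on each factor. The required bounds on $A$ still follow from \eqref{eq:ex}, and the least positive eigenvalue of the product is that of one factor.
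\end{proof}

The fibers collapse in all these families. So Theorem \ref{thm:hilb} applies to them, even where the spectral convergence fails. On the other hand, take $\Theta=1$ and let $R\to\infty$ in \eqref{eq:twist}. Then $A\to0$ in $C^\infty$. The Fourier description above shows that holomorphic sections satisfy $\av{|\vartheta|^2}\le C\|\vartheta\|^2$ uniformly in $R$, so they do not concentrate. Hence the collapse of the fibers in Theorem \ref{thm:hilb} cannot be replaced by convergence of the polarizations.

\subsection{Almost K\"ahler quantization}

On $(T^2)^2$, fix $t\in\R\setminus\{0\}$ and put
\[
A_s:=s\begin{pmatrix}\ii+t\cos\theta^2&0\\0&\ii\end{pmatrix}.
\]
This family is asymptotically semiflat, but it violates \eqref{eq:hess}. The minimum in \eqref{eq:cell} is attained at $u=0$, and
\[
G_b[(U,V)]=|U|^2+|V|^2+\frac{t^2}2|V_1|^2 .
\]
So $(\nu_1,\nu_2)=(\sqrt{1+t^2/2},1)$ for every $b\in B_k$. By Theorem \ref{thm:almost}, the least eigenvalue of $\Delta^{\sharp k}_{J_s}$ tends to $k(\sqrt{1+t^2/2}-1)>0$. No eigenvalue tends to $0$, although there are $k^2$ Bohr-Sommerfeld fibers. Thus integrability cannot be dropped from Theorem \ref{thm:main}.

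\end{document}
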